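# Ground states on fine grids with arbitrary nonlinear vertices: convergence, collapse, and the case of finitely many vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbera, Boni, Dovetta and Tentarelli proved that doubly nonlinear Schrödinger ground states on fine square grids converge in $H^1(\mathbb R^2)$ for three periodic arrangements of nonlinear vertices. They left open the case of finitely many vertices. We classify the limits for arbitrary vertex sets and nonnegative couplings, characterize compactness at every mass, and obtain uniform and Hölder convergence. For finitely many vertices no point nonlinearity survives in the limit. Instead, the ground state jumps from the free soliton to a lattice-scale state at a critical coupling, which we determine to second order. We also prove existence at the threshold mass.

## 1. Setting and results

Let $G_\varepsilon\subset\mathbb R^2$ be the square metric grid with vertex set $\varepsilon\mathbb Z^2$. The paper [1] studies minimizers at fixed $L^2$ norm of
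$$E(u)=\frac12\int_{G_\varepsilon}|u'|^2-\frac\alpha p\int_{G_\varepsilon}|u|^p-\frac\beta q\sum_{v\in \varepsilon V}|u(v)|^q,\qquad V\subset\mathbb Z^2 .$$
Its singular limits are taken with $\alpha=\frac12$ and $\int u^2=2\mu/\varepsilon$. We keep this normalization and let $\beta$ depend on the vertex.

Throughout, $2<q<4$ and $d:=q-2$. We assume $2<p<4$ unless stated otherwise.

A *weight* on $G_\varepsilon$ is a measure $\nu=\varepsilon\sum_v\beta(v)\delta_v$ with $\beta:\varepsilon\mathbb Z^2\to[0,\infty)$ bounded. Let $m=m_\varepsilon$ be $\varepsilon/2$ times length measure on $G_\varepsilon$. For real $u\in H^1(G_\varepsilon)$ put
$$M(u)=\int u^2dm,\quad D(u)=\varepsilon\int_{G_\varepsilon}|u'|^2,\quad P(u)=\int|u|^pdm,\quad N_\nu(u)=\int|u|^qd\nu,$$
$$W_\nu=\frac Pp+\frac{N_\nu}q,\qquad F_\nu=\frac D2-W_\nu,\qquad e_\varepsilon(\nu)=\inf_{M(u)=\mu}F_\nu(u).$$
Thus $F_\nu=\varepsilon E$ in the setting of [1]. Minimizers are called ground states. As in [1], $Au$ is the piecewise affine interpolation of the vertex values of $u$, each cell being cut along a diagonal.

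For a measure $\sigma$ on $\mathbb R^2$ write $\sigma^*(r)=\sup_x\sigma(B_r(x))$. Call $\sigma$ *admissible* if $\sigma^*(r)\le Cr^d$ for $0<r\le1$. In that case Lemma 1 below shows that
$$\mathcal F_\sigma(f)=\frac12\|\nabla f\|_2^2-\frac1p\|f\|_p^p-\frac1q\int|f|^qd\sigma$$
is well defined and continuous on $H^1(\mathbb R^2)$. Let $e(\sigma)$ be its infimum on $\|f\|_2^2=\mu$. Classically, $e(0)<0$, and the nonnegative minimizers of $\mathcal F_0$ are the translates of one smooth, positive, radial, strictly decreasing function $\phi_\mu$ [7].

### Previous results

For $\nu=0$, positive ground states of negative energy exist at every mass [2], and Dovetta [3] proved that they converge in $H^1$ to $\phi_\mu$ up to translations. The model with $\alpha=0$ was studied in [4].

Theorems 1.6–1.8 of [1] give $H^1$ convergence, with specific couplings, in three cases:

- doubly periodic vertex sets;
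- periodic sets shrinking to a line, with $q<3$;
- periodic sets filling a strip.

The authors ask whether a finite set $V$ leads to a planar model with a nonlinearity at one point. They note that the required $L^\infty$ estimates are out of reach. Their Theorems 1.3–1.4 also leave existence at the threshold mass undecided.

Later work treats singular limits on discrete lattices [5] and two standard nonlinearities on periodic graphs [6]. To my knowledge, [1] contains the best results for the present model.

### New results

Let $\varepsilon_n\to0$, let $\nu_n$ be arbitrary weights on $G_{\varepsilon_n}$, and put $e_n=e_{\varepsilon_n}(\nu_n)$. Ground states need not exist in this generality. We therefore call $u_n\ge0$ *almost minimizing* if $M(u_n)=\mu$ and $F_{\nu_n}(u_n)-e_n\to0$.

**Theorem A (classification of limits).** *Let $u_n$ be almost minimizing. After translating $u_n$ and $\nu_n$ by the same lattice vector and passing to a subsequence, one of the following holds.*

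**(C)** *Collapse: $D(u_n)\to\infty$ and $u_n^2m_{\varepsilon_n}\to\mu\delta_0$ weakly.*

**(P)** *Planar limit: $D(u_n)$ is bounded, $\nu_n$ converges vaguely to an admissible $\sigma$, and $e_n\to e(\sigma)$. Moreover $Au_n\to\phi$ in $H^1(\mathbb R^2)$, where $\phi$ is a ground state of $\mathcal F_\sigma$ of mass $\mu$.*

*If (P) holds and the $u_n$ are ground states, then also $\sup_{G_{\varepsilon_n}}|u_n-\phi|\to0$, and $Au_n\to\phi$ in $C^{0,a}(\mathbb R^2)$ for every $0<a<\min(1,d)$.*

**Theorem B (which alternative occurs).** *The sequence $(\nu_n)$ has a critical mass $\mu_c\in[0,\infty]$. If $\mu<\mu_c$, then (C) occurs along no subsequence. If $\mu>\mu_c$, then $e_n\to-\infty$ along a subsequence, and (C) occurs along it. With positive constants depending only on $q$,*
$$c\,\kappa\le\mu_c^{-d/2}\le C\kappa,\qquad \kappa:=\lim_{R\to0}\ \limsup_{n\to\infty}\ \sup_{\varepsilon_n\le r\le R}\frac{\nu_n^*(r)}{r^{d}} .$$
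*In particular, collapse is excluded at every mass if and only if $\kappa=0$.*

**Corollary.** *Suppose $\nu_n\to\sigma$ vaguely, and every subsequential vague limit of lattice translates of $\nu_n$ is dominated by a translate of $\sigma$. If $\mu<\mu_c$, then $e_n\to e(\sigma)$. Up to translations and subsequences, nonnegative ground states converge to a ground state of $\mathcal F_\sigma$ in all the senses of Theorem A.*

In the three cases of [1], $\sigma$ is Lebesgue measure, length on a line, or a multiple of Lebesgue measure on a strip. Limits of translates are translates of $\sigma$ or zero. For $r\ge\varepsilon_n$ we have $\nu_n^*(r)\le Cr^2$, $Cr$ and $Cr^2$ respectively, so $\kappa=0$ in the ranges of $q$ considered there. The Corollary therefore covers all three cases and adds uniform and Hölder convergence. It also covers the excluded endpoint $q=3$ for the line at masses $\mu<\mu_c$, where $0<\mu_c<\infty$.

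Admissibility cannot be strengthened in Theorem A. Given a compactly supported admissible $\sigma$, the weights $\nu_n(\{v\})=\sigma(v+[0,\varepsilon_n)^2)$ satisfy the hypotheses of the Corollary with $\kappa<\infty$. Their ground states exist by Lemma 4. For example, if $\sigma^*(r)\asymp r^h$ as $r\to0$, as for a curve or a self-similar fractal, we get:

- convergence at every mass if $q<2+h$;
- a finite positive critical mass if $q=2+h$;
- collapse at every mass if $q>2+h$.

Now let $V\subset\mathbb Z^2$ be finite and nonempty. Write the coupling on $\varepsilon V$ as
$$\beta=b\,\varepsilon^{q-3},\qquad\text{so that}\qquad \nu=b\,\varepsilon^d\sum_{v\in V}\delta_{\varepsilon v}.$$
On the unit grid define
$$S(w)=\sum_{v\in V}|w(v)|^q,\qquad J_b=\frac D2-\frac bqS,\qquad K=\sup_{w\ne0}\frac{S(w)}{M(w)^{d/2}D(w)} .$$
We will show that $K<\infty$ and that the set $\mathcal O$ of maximizers of mass $\mu$ is nonempty and compact. Put
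$$b_*=\frac q{2K\mu^{d/2}},\qquad b_1=\max_{w\in\mathcal O}\frac{qP(w)}{pS(w)}>0 .$$

**Theorem C (finitely many vertices).** *For small $\varepsilon$ there is a number*
$$b_c(\varepsilon)=b_*-(b_1+o(1))\,\varepsilon^{4-p}$$
*with the following properties. Let $\varepsilon_n\to0$, let $b=b(n)>0$ be arbitrary, and let $u_n\ge0$ be corresponding ground states.*

1. *If $b(n)<b_c(\varepsilon_n)$, then, with no translation, $Au_n\to\phi_\mu$ in $H^1\cap C^{0,a}$ for $0<a<\min(1,d)$. Also $\|u_n\|_\infty\to\phi_\mu(0)$ and*
$$e_n=e_{\varepsilon_n}(0)-\frac{b(n)\,\varepsilon_n^d}{q}\big(\#V\,\phi_\mu(0)^q+o(1)\big).$$
2. *If $b(n)>b_c(\varepsilon_n)$, then, with no translation, $u_n^2m_{\varepsilon_n}\to\mu\delta_0$. If moreover $b(n)\to b<\infty$, then $w_n=\varepsilon_nu_n(\varepsilon_n\cdot)$ converges in $H^1(G_1)$, up to subsequences, to a minimizer of $J_b$ of mass $\mu$. In that case $\|u_n\|_\infty\asymp\varepsilon_n^{-1}$.*
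3. *At $b=b_c(\varepsilon)$ there are two distinct nonnegative ground states. As $\varepsilon\to0$, one behaves as in part 1 and the other as in part 2.*

The proof shows that, for every choice of couplings, the only possible limits of the mass density are $\phi_\mu^2\,dx$ and $\mu\delta_0$. So the question in [1] has a negative answer.

Finally, fix $\varepsilon,\alpha,\beta>0$ and $4\le p<6$. Call $V$ *$\mathbb Z$-periodic* if it is invariant under a nonzero lattice vector and lies in a strip parallel to that vector. For $V$ finite, or $\mathbb Z$-periodic with $q\ge3$, Theorems 1.3–1.4 of [1] give a threshold $\bar\mu>0$. The level of $E$ is zero for masses up to and including $\bar\mu$. It is not attained below $\bar\mu$, and it is negative and attained above $\bar\mu$.

**Theorem D (the threshold mass).** *Let $4\le p<6$. Suppose that $V$ is finite, or that $V$ is $\mathbb Z$-periodic and $3<q<4$. Then a ground state exists at mass $\bar\mu$.*

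I do not settle the periodic case $q=3$ of this last question.

## 2. Tools

### Elementary estimates

We use the Gagliardo–Nirenberg inequality on grids ([2]; [1, Lemma 2.2]), whose constant is independent of $\varepsilon$:
$$\int|u|^sdm\le C_sM(u)D(u)^{(s-2)/2},\qquad 2\le s<\infty. \tag{1}$$
On the edge $I$ to the right of a vertex $v$ we have $u(v)^2\le\varepsilon^{-1}\int_Iu^2+2\int_I|uu'|$. Summing gives
$$\varepsilon^2\sum_vu(v)^2\le C\big(M+\varepsilon\sqrt{MD}\big). \tag{2}$$
For fixed $\varepsilon,\nu,\mu$ this yields $N_\nu\le C(1+D^{q/4})$. Hence $F_\nu$ is coercive at fixed mass and $e_\varepsilon(\nu)$ is finite.

Every edge belongs to two triangles, and $u-Au$ vanishes at the vertices. Direct computation gives
$$\|\nabla Au\|_2^2=\sum_{\text{edges }vv'}|u(v)-u(v')|^2=D(u)-D(u-Au),\qquad \sup_{G_\varepsilon}|u-Au|^2\le D(u-Au). \tag{3}$$

Each cell $Q=v+[0,\varepsilon)^2$ has $m(Q)=|Q|=\varepsilon^2$. On $Q$, both $u$ and $Au$ differ from $u(v)$ by at most $2(\varepsilon\int_{\partial Q}|u'|^2)^{1/2}$. Comparing both with this step function gives, for every union $U$ of cells and every $s\ge2$,
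$$\big|\,\|u\|_{L^s(U,m)}-\|Au\|_{L^s(U)}\big|\le C\varepsilon^{2/s}D(u)^{1/2}. \tag{4}$$

For $r\ge\varepsilon$ we have $m(B_{2r}(x))\asymp r^2$. Restrict $(1-|\cdot-x|/(4r))_+$ to the grid, normalize it, and choose $x$ nearly optimal for $\nu^*(r)$. This gives a function $\psi$ with
$$M(\psi)=1,\qquad D(\psi)\le Cr^{-2},\qquad N_\nu(\psi)\ge cr^{-q}\nu^*(r). \tag{5}$$

### A trace inequality

The next lemma is a form of the Adams–Maz'ya trace inequality [8, §1.4], adapted to the grid. Let $f_r(x)$ be the mean of $f$ over $B_r(x)$.

**Lemma 1.** *Let $h,r>0$ and $s\ge2$. Assume one of the following:*

- *(a) $f\in H^1(\mathbb R^2)$, and $\sigma^*(\rho)\le k\rho^h$ for $0<\rho\le r$;*
- *(b) $f=Au$, $r\ge\varepsilon$, and $\sigma^*(\rho)\le k\rho^h$ for $\varepsilon\le\rho\le r$.*

*Then*
$$\|f-f_r\|_{L^s(\sigma)}\le C_{h,s}(kr^h)^{1/s}\|\nabla f\|_2,\qquad \|f_r\|_{L^s(\sigma)}\le(kr^h)^{1/s}r^{-1}\|f\|_2 .$$
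*The second inequality holds for all $f\in L^2$.*

*Proof.* For $g\in L^2$, Fubini's theorem gives
$$\int\|g\|_{L^2(B_\rho(x))}^s\,d\sigma(x)\le\|g\|_2^{s-2}\int |g(y)|^2\sigma(B_\rho(y))\,dy\le\sigma^*(\rho)\|g\|_2^s .$$
Since $|f_r(x)|\le r^{-1}\|f\|_{L^2(B_r(x))}$, the second inequality follows.

By Poincaré's inequality, $|f_\rho(x)-f_{\rho/2}(x)|\le C\|\nabla f\|_{L^2(B_\rho(x))}$. Hence
$$\|f_\rho-f_{\rho/2}\|_{L^s(\sigma)}\le C\sigma^*(\rho)^{1/s}\|\nabla f\|_2 .$$
In case (a), take $f\in C_c^\infty$ and sum over $\rho=2^{-j}r$. Density then defines the trace and gives the inequality on $H^1$.

In case (b), stop the sum at $\rho\in[\varepsilon,2\varepsilon)$. The gradient of $f$ is constant on triangles, so $|f(x)-f_\rho(x)|\le C\|\nabla f\|_{L^2(B_{3\rho}(x))}$. By covering, $\sigma^*(3\rho)\le C\sigma^*(\rho)$, so this last term obeys the same bound. ∎

Suppose $M(u)=1$, $\varepsilon\le r\le D(u)^{-1/2}$, and $\nu^*(\rho)\le k\rho^h$ on $[\varepsilon,r]$. Then $\|Au\|_2\le C$ by (4), and Lemma 1 gives
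$$N_\nu(u)\le Ck\,r^{h-q}. \tag{6}$$
If instead $M(u)=1$ and $\varepsilon^2D(u)\ge1$, then (2) gives
$$N_\nu(u)\le\nu^*(\varepsilon)\Big(\sum_vu(v)^2\Big)^{q/2}\le C\,\frac{\nu^*(\varepsilon)}{\varepsilon^d}\,(\varepsilon^2D)^{q/4-1}D. \tag{7}$$

**Lemma 2.** *Suppose $\nu_n\to\sigma$ vaguely and*
$$\nu_n^*(r)\le Cr^d\qquad(\varepsilon_n\le r\le1). \tag{8}$$
*Then $\sigma$ is admissible and $\limsup e_n\le e(\sigma)$. If $f_n=Au_n$ is bounded in $H^1$ and $f_n\to f$ in $L^2$, then $N_{\nu_n}(u_n)\to\int|f|^qd\sigma$.*

*Proof.* Admissibility follows from lower semicontinuity of measure on open discs. For $g\in C_c^\infty$, convergence of Riemann sums and vague convergence give $M(g)\to\|g\|_2^2$ and $F_{\nu_n}(g)\to\mathcal F_\sigma(g)$. Normalization and density yield the upper bound on $e_n$.

For the last claim, fix $r\le1$ and $g\in C_c^\infty$. By Lemma 1, for large $n$,
$$\|f_n-g_r\|_{L^q(\nu_n)}\le Cr^{d/q}\big(1+r^{-1}\|f_n-g\|_2\big),$$
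and the same bound holds with $f,\sigma$ in place of $f_n,\nu_n$. Since $g_r\in C_c$, vague convergence gives
$$\limsup_n\big|\,\|f_n\|_{L^q(\nu_n)}-\|f\|_{L^q(\sigma)}\big|\le Cr^{d/q}\big(1+r^{-1}\|f-g\|_2\big).$$
Let $g\to f$ in $L^2$, and then let $r\to0$. ∎

### Concentration, uniformly in the weight

The following is a quantitative form of Lions' subadditivity argument [9].

**Lemma 3.** *Let $2<p<6$. Consider any sequence of grids and weights, with $\varepsilon_n$ not necessarily tending to zero. Let $u_n$ have bounded masses, and suppose its energy exceeds the infimum at its mass by $\delta_n\to0$. If $W_n:=W_{\nu_n}(u_n)\ge c>0$, there are vertices $z_n$ such that*
$$\lim_{T\to\infty}\limsup_n\int_{|x-z_n|>\varepsilon_n+TW_n^{-1/2}}u_n^2\,dm=0 .$$

*Proof.* Drop the index $n$. Let $\mu=M(u)$, let $e$ be the level at this mass, and put $\gamma=(\min(p,q)-2)/2$.

Take a smooth locally finite partition $\sum\chi_j^2=1$ and set $\theta_j=M(\chi_ju)/\mu$. Omit the terms with $\theta_j=0$. Since $\theta_j\le1$,
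$$\theta_je\le\theta_jF(\theta_j^{-1/2}\chi_ju)\le\tfrac12D(\chi_ju)-\theta_j^{-\gamma}W(\chi_ju).$$
On each edge, $\sum|(\chi_ju)'|^2=|u'|^2+u^2\sum|\chi_j'|^2$. Sum over $j$ and use $\frac12D(u)=e+\delta+W(u)$ to obtain
$$\sum_j\theta_j^{-\gamma}W(\chi_ju)\le W(u)+\delta+\mu\Big\|\sum_j|\nabla\chi_j|^2\Big\|_\infty. \tag{9}$$

Given $\eta\in(0,\frac12)$, choose a smooth $\chi$ supported in $[-1,1]^2$, equal to $1$ on a set of area at least $1-\eta$, with $\sum_{j\in\mathbb Z^2}\chi(\cdot-j)^2=1$. Put $\chi_j(x)=\chi((x-y)/\ell-j)$. Averaging over $y\in[0,\ell]^2$ shows that $\sum W(\chi_ju)\ge(1-\eta)W(u)$ for some $y$. With $\ell=TW(u)^{-1/2}$, inequality (9) gives
$$\max_j\theta_j^\gamma\ge\frac{1-\eta}{1+\delta/c+C_\eta\mu T^{-2}} .$$

So for $T=T(\eta)$ and all large $n$, some square of side $2TW_n^{-1/2}$ carries at least the fraction $(1-2\eta)^{1/\gamma}$ of the mass. Fix one $\eta$ for which this fraction exceeds $\frac12$, and let $z_n$ be a vertex nearest the centre of the corresponding square. The squares obtained for smaller $\eta$ must meet this one, which proves the lemma. ∎

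On a fixed grid, suppose in addition that $D(u_n)$ is bounded. Lemma 3 and local compactness then give a subsequence of $u_n(\cdot+z_n)$ converging weakly in $H^1$ and strongly in $L^2$. By (1) and (2), it also converges in $L^p$ and in $\ell^2$ of the vertices. We call this *fixed-grid compactness*.

**Lemma 4.** *Fix $\varepsilon$ and a finitely supported weight $\nu\ne0$. Every minimizing sequence has a subsequence converging in $L^2$, and at every vertex, to a ground state.*

*Proof.* Testing with the positive ground state for the zero weight gives $e_\varepsilon(\nu)<e_\varepsilon(0)<0$. Thus $W_n\ge c>0$, and fixed-grid compactness applies. If $|z_n|\to\infty$ along a subsequence, then $N_\nu(u_n)\to0$ along it, so $e_\varepsilon(\nu)\ge e_\varepsilon(0)$, a contradiction. Hence $z_n$ is bounded, and lower semicontinuity concludes the proof. ∎

## 3. Proof of Theorem A

Lemma 2 with zero weights gives $e_n\le e_{\varepsilon_n}(0)\le e(0)+o(1)$. Therefore, for large $n$,
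$$W_n\ge c>0,\qquad D(u_n)\le2W_n. \tag{10}$$
Apply Lemma 3 and translate so that $z_n=0$. Pass to a subsequence along which $W_n$ tends to infinity or is bounded.

**Collapse.** If $W_n\to\infty$, Lemma 3 gives $u_n^2m\to\mu\delta_0$. For fixed $\rho>0$ and large $n$, Cauchy–Schwarz and (1) give
$$\Big(\int_{B_\rho(0)}u_n^2\,dm\Big)^2\le C\rho^2\mu D(u_n).$$
Hence $\liminf D(u_n)\ge c\mu\rho^{-2}$ for every $\rho$, and (C) holds.

**Planar limit.** If $W_n$ is bounded, then $D(u_n)$ is bounded and $e_n\ge-C$. Testing with $\sqrt\mu\,\psi$ from (5) gives
$$-C\le C\mu r^{-2}-c\mu^{q/2}r^{-q}\nu_n^*(r),$$
which implies (8). Along a subsequence, $\nu_n\to\sigma$ vaguely, with $\sigma$ admissible.

By (3), (4) and Lemma 3, the functions $f_n=Au_n$ are bounded in $H^1$ and tight in $L^2$, and $\|f_n\|_2^2\to\mu$. A subsequence converges to some $\phi$ of mass $\mu$, weakly in $H^1$ and strongly in $L^2$ and $L^p$. By (4) and Lemma 2,
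$$W_n\to\frac1p\|\phi\|_p^p+\frac1q\int|\phi|^qd\sigma .$$
Consequently
$$e(\sigma)\le\mathcal F_\sigma(\phi)\le\liminf\big(\tfrac12\|\nabla f_n\|_2^2-W_n\big)\le\limsup\big(\tfrac12D(u_n)-W_n\big)\le e(\sigma).$$
So $\phi$ is a ground state and $e_n\to e(\sigma)$. Both $\|\nabla f_n\|_2^2$ and $D(u_n)$ tend to $\|\nabla\phi\|_2^2$. This proves (P), and (3) also gives
$$\sup_{G_{\varepsilon_n}}|u_n-Au_n|\to0. \tag{11}$$

**Hölder convergence.** Assume (P), and let $u=u_n$ be ground states. Fix $0<a<\min(1,d)$. All constants below are independent of $n$. The Euler–Lagrange equation is
$$\varepsilon\int u'\xi'=\int(u^{p-1}-\lambda u)\xi\,dm+\int u^{q-1}\xi\,d\nu\qquad(\xi\in H^1(G_\varepsilon)),$$
where $\lambda=(P+N-D)/\mu$ is bounded. If $\xi$ is the hat function at a vertex $v$, the left side equals
$$Lu(v):=\sum_{v'\sim v}(u(v)-u(v')).$$
By (1), (8) and Lemma 1, $u$ is bounded in $L^s(m)$ and $L^s(\nu)$ for every finite $s\ge2$. Hölder's inequality with $s$ large gives, for $\varepsilon\le r\le1$,
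$$\sum_{v\in B_r(x)}|Lu(v)|\le\int_{B_{2r}(x)}(u^{p-1}+|\lambda|u)\,dm+\int_{B_r(x)}u^{q-1}d\nu\le Cr^a .$$

Let $\zeta$ be a translate of a fixed smooth cutoff, equal to $1$ on $B_2(x_0)$ and supported in $B_3(x_0)$. Then
$$|L(\zeta u)(v)-\zeta(v)Lu(v)|\le C\varepsilon^2|u(v)|+C\varepsilon\sum_{v'\sim v}|u(v')-u(v)| .$$
By Cauchy–Schwarz, (2) and (3), the right side sums to at most $Cr$ over a disc of radius $r\ge\varepsilon$. The measure $\tau=\sum_v|L(\zeta u)(v)|\delta_v$ is supported in $B_4(x_0)$, so $\tau^*(r)\le Cr^a$ for all $r\ge\varepsilon$.

The operator $L$ on $\mathbb Z^2$ has a fundamental solution with
$$\Gamma(z)=-\tfrac1{2\pi}\log(1+|z|)+O\big((1+|z|)^{-1}\big);$$
see [10, Theorem 4.4.4]. Since $\zeta u$ is finitely supported on the vertices,
$$(\zeta u)(x)=\sum_v\Gamma\big((x-v)/\varepsilon\big)\,L(\zeta u)(v)$$
at every vertex $x$.

Let $x\ne y$ be vertices, $t=|x-y|\ge\varepsilon$, and $g(\rho)=\log\big(1+\frac t{\varepsilon+\rho}\big)$. The expansion of $\Gamma$ gives
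$$\big|\Gamma((x-v)/\varepsilon)-\Gamma((y-v)/\varepsilon)\big|\le Cg(|x-v|)+Cg(|y-v|).$$
Moreover,
$$\int g(|x-v|)\,d\tau(v)=\int_0^\infty|g'(\rho)|\,\tau(B_\rho(x))\,d\rho\le C\int_0^\infty\frac{t\,s^a}{s(s+t)}\,ds=C't^a ,$$
and the same bound holds with $y$ in place of $x$.

Taking $x_0=x$, we obtain $|u(x)-u(y)|\le C|x-y|^a$ for vertices at distance less than $2$. The same bound follows for $Au_n$ at all pairs of points at distance at most $1$. Together with $L^2$ convergence, it gives uniform convergence on $\mathbb R^2$. Interpolation gives convergence in $C^{0,a'}$ for $a'<a$. Since $a$ was arbitrary and (11) holds, the proof is complete. ∎

## 4. Proof of Theorem B and the Corollary

Let $\Lambda\in[0,\infty]$ be the infimum of those $\Lambda'>0$ for which there is $C'$ such that
$$N_{\nu_n}(u)\le\Lambda'D(u)+C'\quad\text{for all large $n$ and all $u$ with }M(u)=1. \tag{12}$$
Define $\mu_c$ by $\mu_c^{d/2}=q/(2\Lambda)$.

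If $\mu<\mu_c$, choose $\Lambda'$ in (12) with $\mu^{d/2}\Lambda'<q/2$. At mass $\mu$, (1) and (12) give
$$F_{\nu_n}\ge cD-CD^{(p-2)/2}-C.$$
Since $p<4$, almost minimizing sequences have bounded $D$, and (C) is excluded.

Conversely, suppose $e_n\ge-C$. Testing with $\sqrt\mu\,u$ gives (12) with $\Lambda'=q/(2\mu^{d/2})$, so $\mu\le\mu_c$. Thus $\mu>\mu_c$ forces $e_n\to-\infty$ along a subsequence. Along it $W_n\to\infty$, and (C) holds.

It remains to prove $c\kappa\le\Lambda\le C\kappa$. Inserting (5) in (12) gives $r^{-d}\nu_n^*(r)\le C\Lambda'+CC'r^2$. Hence $\kappa\le C\Lambda$.

For the reverse bound, let $k>\kappa$. Choose $R$ such that $\nu_n^*(\rho)\le k\rho^d$ on $[\varepsilon_n,R]$ for large $n$, and let $M(u)=1$.

- If $\varepsilon_n^2D\ge1$, then (7) gives $N\le CkD$.
- Otherwise (6), with $h=d$ and $r=\min(R,D^{-1/2})$, gives $N\le Ck(D+R^{-2})$.

So $\Lambda\le Ck$, and Theorem B follows. ∎

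For the Corollary, take any almost minimizing sequence. Every subsequence has a further subsequence satisfying (P), with limits $\phi$ and $\sigma'$. By hypothesis $\sigma'\le\tilde\sigma$ for a translate $\tilde\sigma$ of $\sigma$. The bound (8) is translation invariant, so Lemma 2 also applies to the untranslated weights. Therefore
$$e(\sigma')=\lim e_n\le e(\sigma)=e(\tilde\sigma)\le\mathcal F_{\tilde\sigma}(\phi)\le\mathcal F_{\sigma'}(\phi)=e(\sigma').$$
Equality holds throughout, so a translate of $\phi$ minimizes $\mathcal F_\sigma$. ∎

## 5. Proof of Theorem C

Ground states exist for all $b>0$ by Lemma 4. Put $Y(u)=\varepsilon^d\sum_{v\in V}|u(\varepsilon v)|^q$, so that $N_\nu=bY$. For $w=\varepsilon u(\varepsilon\cdot)$ we have $M(w)=M(u)$, $D(w)=\varepsilon^2D(u)$, $S(w)=\varepsilon^2Y(u)$, and
$$\varepsilon^2F_\nu(u)=J_b(w)-\frac{\varepsilon^{4-p}}pP(w). \tag{13}$$

**Step 1: the constant $K$.** Let $M(w)=1$ on $G_1$. If $D(w)\le1$, use (6) with $h=d/2$ and $r=D(w)^{-1/2}$. If $D(w)\ge1$, use (7). Together these give
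$$S(w)/D(w)\le C\min\big(D(w)^{d/4},\,D(w)^{q/4-1}\big).$$
Hence $K<\infty$. Along a maximizing sequence $w_n$ of mass $\mu$, $D(w_n)$ is bounded above and away from zero.

Pass to a subsequence with $w_n\rightharpoonup w$ and $D(w_n)\to D_0>0$. Since $V$ is finite,
$$K\mu^{d/2}D_0=S(w)\le KM(w)^{d/2}D(w).$$
This forces $M(w)=\mu$ and $D(w)=D_0$. So maximizing sequences are precompact in $H^1(G_1)$, and $\mathcal O$ is nonempty and compact. At mass $\mu$ we have $J_{b_*}\ge0$, with equality exactly on $\mathcal O$.

**Step 2: ground states with $D(u_n)$ bounded behave as in part 1, and $Y(u_n)\to0$.** It suffices to argue along subsequences, so we may assume (P). By (8) at $r=\varepsilon_n$, the sequence $b(n)$ is bounded. The total mass of $\nu_n$ then tends to zero, so $\sigma=0$. Hence there are points $y_n$ with $Au_n-\phi_\mu(\cdot-y_n)\to0$ in $H^1\cap C^{0,a}$.

A lattice translation of $u_n$ changes only the term $N$ of the energy. Since $b(n)>0$, minimality gives
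$$\sum_{v\in V}u_n(\varepsilon_nv)^q\ge\sum_{v\in V}u_n(\varepsilon_nv+z)^q\qquad(z\in\varepsilon_n\mathbb Z^2).$$
Take $z$ nearest to $y_n$. Uniform convergence gives $\phi_\mu(-y_n)^q\ge\phi_\mu(0)^q-o(1)$, so $y_n\to0$. With (11), this proves the convergence statements in part 1, and
$$Y(u_n)=\varepsilon_n^d\big(\#V\phi_\mu(0)^q+o(1)\big).$$
By Theorems A and B, the same formula holds for suitably translated ground states $u_n^0$ of the zero weight. The energy expansion follows from
$$e_{\varepsilon_n}(0)-\frac{b(n)}qY(u_n)\le e_n\le e_{\varepsilon_n}(0)-\frac{b(n)}qY(u_n^0).$$

**Step 3: ground states with $D(u_n)\to\infty$ behave as in part 2.** By (1), $P(u_n)=o(D(u_n))$. So (10) gives
$$\frac{b(n)}qY(u_n)=(1-o(1))W_n\ge\big(\tfrac12-o(1)\big)D(u_n). \tag{14}$$
In particular, $Y(u_n)\to\infty$ if $b(n)$ is bounded.

Apply (9) to a partition $\chi_0^2+\chi_1^2=1$, with $\chi_0=1$ on $B_\rho(0)$ and supported in $B_{2\rho}(0)$. By (14),
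$$\theta_0^{-\gamma}(1-o(1))W_n\le W_n+C_\rho .$$
Thus $\theta_0\to1$ for every $\rho$, which means $u_n^2m\to\mu\delta_0$.

Rescaling (14) and using $J_{b_*}\ge0$ gives
$$\frac{b(n)}qS(w_n)\ge\big(\tfrac12-o(1)\big)D(w_n)\ge(1-o(1))\frac{b_*}qS(w_n).$$
Hence $\liminf b(n)\ge b_*$. There are two cases in which $b(n)$ has a finite limit.

*Case $b(n)\to b_*$.* The last display shows that $w_n$ is maximizing for $K$. By Step 1 it converges, up to subsequences, to an element of $\mathcal O$. From $e_n<0$, (13) and $J_{b_*}\ge0$ we also get
$$b_*-b(n)\le\varepsilon_n^{4-p}\,\frac{qP(w_n)}{pS(w_n)}\le(b_1+o(1))\,\varepsilon_n^{4-p}. \tag{15}$$

*Case $b(n)\to b\in(b_*,\infty)$.* By (13), (1) and (2), $w_n$ is bounded in $H^1$ and is minimizing for $J_b$ at mass $\mu$. The infimum $j$ of $J_b$ is negative. A weak limit $w$ satisfies $J_b(w)\le j$, so $w\neq0$. If $t^2=\mu/M(w)>1$, then $J_b(tw)\le t^2J_b(w)<j$, which is impossible. Hence $M(w)=\mu$ and $J_b(w)=j$, so the convergence is strong.

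In both cases the embedding $H^1(G_1)\subset L^\infty$ gives $\|u_n\|_\infty\asymp\varepsilon_n^{-1}$.

**Step 4: the transition.** Let $u,\tilde u$ be ground states on the same grid for couplings $b<\tilde b$. Adding their minimality inequalities gives
$$Y(u)\le Y(\tilde u). \tag{16}$$

Fix $0\le t<b_1$ and take $b=b_*-t\varepsilon^{4-p}$. Testing (13) with a $w\in\mathcal O$ attaining $b_1$ gives
$$e_\varepsilon(\nu)\le\varepsilon^{2-p}(t-b_1)S(w)/q\to-\infty .$$
These ground states therefore collapse, and by Step 3 they all have $Y>1$ for small $\varepsilon$. At $b=b_*/2$, Step 3 excludes collapse, so by Step 2 all ground states have $Y<1$ for small $\varepsilon$.

Define
$$b_c(\varepsilon)=\sup\{b>0:\text{some ground state at coupling $b$ has }Y\le1\}.$$
By (16), for each $t\in[0,b_1)$ and all small $\varepsilon$,
$$b_*/2\le b_c(\varepsilon)\le b_*-t\varepsilon^{4-p}. \tag{17}$$
All ground states with $b<b_c$ have $Y\le1$, and all those with $b>b_c$ have $Y>1$.

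Now let $\varepsilon_n\to0$. Ground states with $Y\le1$ have $b(n)\le b_*$, so by Step 3 they have bounded $D$. Ground states with $Y\ge1$ have $D\to\infty$ by Step 2. This proves parts 1 and 2.

Next fix a small $\varepsilon$ and let $b\to b_c(\varepsilon)$ from either side. By (16), $Y$ stays bounded on the corresponding ground states, so they form minimizing sequences at coupling $b_c(\varepsilon)$. Lemma 4 gives ground states $u^-_\varepsilon,u^+_\varepsilon$ at that coupling with
$$Y(u^-_\varepsilon)\le1\le Y(u^+_\varepsilon).$$
As $\varepsilon\to0$, $D(u^-_\varepsilon)$ stays bounded and $D(u^+_\varepsilon)\to\infty$. This proves part 3.

Finally, apply Step 3 to $u_\varepsilon^+$. With (17) it gives $b_c(\varepsilon)\to b_*$. Then (15) and (17) give the expansion of $b_c$. ∎

## 6. Proof of Theorem D

For $p=4$ we need to know that the grid has a larger Gagliardo–Nirenberg constant than the plane.

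**Lemma 5.** *Let $k_0=16/(27\pi)$. Then $\|f\|_4^4\le k_0\|f\|_2^2\|\nabla f\|_2^2$ on $H^1(\mathbb R^2)$. On $G_1$, the function $w(x)=\operatorname{sech}(2|x_1|+2|x_2|)$ satisfies $\int w^4dm>k_0M(w)D(w)$.*

*Proof.* The planar bound is known (it is due to Nasibov), and we recall the argument. The sharp Hausdorff–Young inequality [11] gives $\|f\|_4^4\le\frac{16}{27}\|\hat f\|_{4/3}^4$, where $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f\,dx$. Hölder's inequality with the weight $t+4\pi^2|\xi|^2$ gives
$$\|\hat f\|_{4/3}^4\le\frac{(t\|f\|_2^2+\|\nabla f\|_2^2)^2}{4\pi t}.$$
Optimizing in $t>0$ proves the bound.

On each edge of $G_1$, the quantity $|x_1|+|x_2|$ runs at unit speed through an interval $[j,j+1]$. Exactly $4+8j$ edges correspond to $j$. Hence
$$\int_{G_1}g(|x_1|+|x_2|)=4\int_0^\infty g+8\sum_{j\ge1}\int_j^\infty g .$$
Put $\Sigma=\sum_{j\ge1}(1-\tanh2j)\le2/(e^4-1)<3/80$. Then
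$$\int_{G_1}w^2=2+4\Sigma<\frac{43}{20},\qquad \int_{G_1}w^4\ge\frac43,$$
$$\int_{G_1}|w'|^2=\frac83+\frac{16}3\sum_{j\ge1}(1-\tanh^32j)\le\frac83+16\Sigma<\frac{49}{15}.$$
The quotient $\int w^4dm/(M(w)D(w))$ therefore exceeds $400/2107>0.189>k_0$. ∎

*Remark.* Lemma 5 shows that the equality of the grid and planar constants asserted in [3, Theorem 2.5, arXiv version] fails in dimension two for the exponent $4$. No result of [3] is used in this paper.

*Proof of Theorem D.* Rescaling space and amplitude reduces the problem to $\varepsilon=1$ and $\alpha=\frac12$, with a different $\beta$. Then $E=F_\nu$, and we let $\bar\mu$ denote the threshold for the mass $M$.

Take ground states $u_n$ with masses decreasing to $\bar\mu$. Their energy is negative, so
$$\tfrac12D(u_n)<W_n. \tag{18}$$
At bounded mass, the one-dimensional Gagliardo–Nirenberg inequality gives $P\le CD^{(p-2)/4}$ [1, Lemma 2.2]. Also $N\le C(1+D^{q/4})$. Hence $D(u_n)$ is bounded.

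Suppose $D(u_n)\to0$ along a subsequence. For $\rho\ge1$ we have $\nu^*(\rho)\le C\rho^h$ with some $h<d$: take $h=d/2$ for finite $V$, and $h=1$ in the periodic case. By (6),
$$N\le CD^{(q-h)/2}=o(D).$$

If $p>4$, then (1) gives $P=o(D)$, contradicting (18).

If $p=4$, then (3), (4) and Lemma 5 give $P\le(k_0\bar\mu+o(1))D$. So (18) implies $k_0\bar\mu\ge2$. Let $\tilde w$ be the positive multiple of $w$ with mass $\bar\mu$. Then
$$F_\nu(\tilde w)<\big(\tfrac12-\tfrac14k_0\bar\mu\big)D(\tilde w)\le0,$$
although the level at $\bar\mu$ is zero. This is again a contradiction.

Therefore $W_n\ge c>0$. By fixed-grid compactness, a subsequence of $u_n(\cdot+z_n)$ converges to some $u$ of mass $\bar\mu$. Along a further subsequence, one of two cases occurs.

- The distance from $z_n$ to $V$ tends to infinity. Then $N_\nu(u_n)\to0$, so $F_\nu(u)\le F_0(u)\le\liminf F_\nu(u_n)\le0$.
- That distance stays bounded. After translating by periods of $V$ if necessary, we may assume $z_n$ is constant. Then $u_n$ itself converges to a function of mass $\bar\mu$ and energy at most zero.

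In either case we obtain a ground state of mass $\bar\mu$. ∎

The proof also applies to $V=\emptyset$, where the case $p=4$ was left open in [2]. See [5] for related attainment results for Gagliardo–Nirenberg constants on grids.
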